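\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The fixed points of the vorticity alignment equations for three-dimensional Euler and Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galanti, Gibbon and Heritage described vorticity alignment through the stretching rate $\alpha=\xi\cdot S\xi$ and the vector $\bchi=\xi\times S\xi$, where $\xi$ is the direction of vorticity and $S$ the strain matrix. Under a closure assumption they found an attracting fixed point, and they asked whether the flows at such a point must be of Burgers type. We determine these flows, assuming no symmetry. For constant $(\alpha,\bchi)$ with $\alpha\neq0$, every spatially analytic solution on $\R^3$ with $\bchi\neq0$ is a straight column precessing about $\bchi$. For $\bchi=0$, every inviscid solution and every thin viscous solution is a column, a jet or a layer. For the Euler equations, every aligned Lagrangian fixed point with $\alpha\ne0$ has constant $\alpha$, so these are classified as well. Every fixed point with $\alpha>0$ is realized by an exact Burgers vortex, whatever the angle between $\omega$ and $S\omega$. Without any closure, this fixed point attracts arbitrarily large perturbations that are invariant along the axis, at the predicted rate $e^{-2\alpha t}$.
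\end{abstract}

\section{Introduction}

The part played by vortex stretching in producing the small scales of turbulence has been recognized since the work of Taylor \cite{Taylor}. Burgers \cite{Burgers} gave exact solutions in which stretching balances viscosity, and Townsend \cite{Townsend} used such tubes and sheets as a model of the fine structure. In both, the vorticity $\omega$ is an eigenvector of the strain matrix $S=\frac12(\nabla u+\nabla u^T)$. The simulations of Ashurst, Kerstein, Kerr and Gibson \cite{AKKG} later revealed a statistical preference for alignment with the intermediate eigenvector.

To fix notation, write the Euler ($\nu=0$) and Navier--Stokes ($\nu>0$) equations as
\begin{equation}\label{vort}
\frac{D\omega}{Dt}=S\omega+\nu\Delta\omega,\qquad \dv u=0 .
\end{equation}
Where $\omega\neq0$, put
\[
\xi=\omega/|\omega|,\qquad \alpha=\xi\cdot S\xi,\qquad \bchi=\xi\times S\xi,\qquad \chi=|\bchi| .
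\]
The angle $\phi$ between $\omega$ and $S\omega$ satisfies $\tan\phi=\chi/\alpha$. Galanti, Gibbon and Heritage \cite{GGH} derived
\begin{equation}\label{ggh}
\begin{aligned}
D\alpha/Dt&=\chi^2-\alpha^2+\nu\Delta\alpha+2\nu|\nabla\xi|^2\alpha+\lambda,\\
D\bchi/Dt&=-2\alpha\bchi+\nu\Delta\bchi+2\nu|\nabla\xi|^2\bchi+\bmu ,
\end{aligned}
\end{equation}
where $\lambda$ and $\bmu$ collect the pressure Hessian and the remaining viscous terms. They froze $\lambda$ and $\bmu$ and set aside the terms in $\nabla\xi$. This gave a spatially uniform fixed point
\begin{equation}\label{fp}
\alpha_0>0,\qquad \alpha_0^2-\chi_0^2=\lambda,\qquad 2\alpha_0\bchi_0=\bmu ,
\end{equation}
which attracts at the rate $e^{-2\alpha_0t}$. Since the Burgers solutions are fixed points, they read this as evidence for the formation of Burgers-like structures. Two things were left open. The attraction rests on a closure assumption. It was also unknown which flows sit at a fixed point, and they asked whether the Burgers solutions are unique or belong to some larger class.

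Later work has gone in two directions. Gibbon, Holm, Kerr and Roulstone \cite{GHKR} developed the Lagrangian dynamics of $(\alpha,\bchi)$, and Encinas-Bartos and Haller \cite{EH} obtained alignment estimates along trajectories. Other authors start from a straight vortex. Within that ansatz, Gibbon, Fokas and Doering \cite{GFD} added an axial velocity. Gallay and Wayne \cite{GW} proved a theorem which, through Lundgren's transformation \cite{Lundgren}, gives global stability of the Burgers vortex under planar perturbations. Gallay and Maekawa \cite{GM} proved its local three-dimensional stability; see \cite{GM2} for a survey. Straight vortices with a rotating axis occur in \cite{KKTY}, and Yakubovich and Zenkovich \cite{YZ} found Euler flows with precessing vortex lines, both straight and curved. We know of no earlier result that deduces the geometry of a flow from the fixed point condition.

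We say that a divergence-free field on $\R^3$ has \emph{uniform stretching variables} if $\omega\not\equiv0$ and, for constants $\alpha$ and $\bchi$,
\begin{equation}\label{unif}
S\omega=\alpha\omega+\bchi\times\omega,\qquad \bchi\cdot\omega=0 .
\end{equation}
A \emph{uniform fixed point} is a solution of \eqref{vort} with this property at every time, with the same constants. Solutions on $\R^3$ are taken to be smooth in $(x,t)$ and real-analytic in $x$. For $\nu>0$ the analyticity is automatic \cite{Kahane}. No growth condition is imposed. We call $\omega$ \emph{thin} if it tends to zero as the distance from some plane tends to infinity. This covers both tubes and sheets.

Three forms will appear. They are written in suitable orthonormal coordinates with $\bchi=\chi e_3$ and $x_h=(x_1,x_2)$, and $c$ denotes a constant scalar or vector:
\begin{align}
\text{column:}\quad&u=\big(\alpha x_1+\chi x_2+c,\ \chi x_1+v_2,\ v_3\big),\quad v=v(x_2,x_3),\ \dv v=-\alpha;\label{col}\\
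\text{jet:}\quad&u=\big(\alpha x_h+c,\ -2\alpha x_3+f(x_h)\big);\label{jet}\\
\text{layer:}\quad&u=\big(\alpha x_h+V(x_3),\ -2\alpha x_3+c\big).\label{lay}
\end{align}
A column has $\omega=\Omega e_1$ with $\Omega=\partial_2v_3-\partial_3v_2$, and both Burgers solutions are columns. Jets and layers have $\chi=0$ and $\omega\perp e_3$.

Our results are as follows, with $\alpha\neq0$ throughout. In \S2 we solve the kinematic problem \eqref{unif} completely. In \S3 we show that a uniform fixed point with $\chi\neq0$ is a column. If $\chi=0$ and the flow is inviscid or thin, it is a column, a jet or a layer. In \S4 we prove that for aligned Euler flows the weaker condition $D\alpha/Dt=0$ already makes $\alpha$ constant. In \S5 we settle the uniqueness question: the answer is yes for tubes, under natural conditions, and no for sheets. In \S6 we prove attraction to each fixed point \eqref{fp} for a class of true Navier--Stokes solutions. We also show there that a finite-energy flow near a fixed point is locally close to one of the fields of \S2. The particular solutions are elementary. What is new is that the lists are exhaustive, and the attraction theorem for $\chi\neq0$.

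\section{Velocity fields with uniform stretching variables}

\begin{theorem}\label{T1}
Let $u$ be a real-analytic divergence-free field on $\R^3$ with uniform stretching variables and $\alpha\neq0$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $u$ is a column.
\item[(b)] $\chi=0$ and $u$ is a \emph{translation field}: there are a connected immersed surface $\Sigma$ and curve $C$, with no tangent of $C$ parallel to a tangent plane of $\Sigma$, such that $\Sigma+C=\R^3$ and
\[
u(p+q)=\alpha p-2\alpha q\qquad(p\in\Sigma,\ q\in C).
\]
\item[(c)] $\chi\neq0$ and $u$ is an \emph{inclined layer}: in coordinates with $\bchi=\chi e_3$, for some $k>0$ and some function $\beta$ of $s=kx_2+2\chi x_3$,
\[
u=\Big(\alpha x_1-\chi x_2-\frac{4\chi^2}{k}x_3,\ -\chi x_1+\alpha x_2+\frac{2\chi}{k}\beta(s),\ kx_1-2\alpha x_3-\beta(s)\Big)+c .
\]
\end{enumerate}
Conversely, all these fields satisfy \eqref{unif}.
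\end{theorem}

The converse is checked by differentiation. For the direct statement let $A_{ij}=\partial_ju_i$. Since $(A-A^T)\omega=0$, condition \eqref{unif} gives
\begin{equation}\label{eig}
A\xi=A^T\xi=\alpha\xi+\bchi\times\xi .
\end{equation}
Suppose that $\xi=e_1$ on an open set. By analyticity $\omega\parallel e_1$ and $\partial_1u=\nabla u_1=(\alpha,\chi,0)$ everywhere, which is \eqref{col}. Thus $u$ fails to be a column exactly when $\omega$ takes two non-parallel values.

\subsection{Exact alignment}

Let $\chi=0$, $w=u-\alpha x$ and $N=\nabla w$. Then $N\omega=N^T\omega=0$ and $\tr N=-3\alpha$. As $\{\omega\neq0\}$ is dense, $N$ has rank one or two at every point.

\emph{Rank two.} Suppose $N(x_0)$ has rank two and $\omega(x_0)\neq0$. Near $x_0$ the map $w$ takes values in a surface, its fibres are the vortex lines, and $\xi(x)$ is the normal to that surface at $w(x)$. Hence $\xi$ is constant on each vortex line, and
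\[
w(x+s\xi(x))=w(x).
\]
This holds for small $s$, and so for all real $s$ by analyticity.

On the plane $\xi(x_0)^\perp$ the matrix $N_0=N(x_0)$ is invertible, and $\nabla\xi=HN_0$, where $H$ is the symmetric Weingarten map of the surface. Differentiating the last identity at $x_0$ gives $N(x_0+s\xi)\xi=0$ and, on $\xi^\perp$,
\[
N(x_0+s\xi)(I+sHN_0)=N_0 .
\]
So $N_0^{-1}+sH$ is invertible for every real $s$, and its inverse has trace $-3\alpha$. For $2\times2$ matrices this says
\[
\tr N_0^{-1}+s\tr H=-3\alpha\det(N_0^{-1}+sH).
\]
The right side never vanishes, so $\tr H=0$. The coefficient of $s^2$ gives $\det H=0$. Since $H$ is symmetric, $H=0$. Thus $\nabla\xi=0$ near $x_0$, and $u$ is a column. (Continuing along straight lines to exclude focal points is the idea behind the cylinder theorem of \cite{HN}.)

\emph{Rank one.} Otherwise $N$ has rank one everywhere, and $\Pi=-N/(3\alpha)$ has trace one, so it is a projection. Write $\Pi=\tau\otimes n/(\tau\cdot n)$ with analytic unit vector fields $\tau$ and $n$. Define $Q=-w/(3\alpha)$ and $P=x-Q$. Then
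\begin{equation}\label{rk1}
\nabla Q=\Pi,\qquad \nabla P=I-\Pi,\qquad u=\alpha P-2\alpha Q,\qquad \omega=3\alpha\,\frac{\tau\times n}{\tau\cdot n}.
\end{equation}
The level sets of $Q$ foliate $\R^3$ by surfaces with normal $n$. Those of $P$ are the integral curves of $\tau$.

Let $L$ be the surface and $\gamma:\R\to\R^3$ the curve through $x_0=\gamma(0)$, and put $\Psi(y,r)=y+\gamma(r)-x_0$ on $L\times\R$. By the constant rank theorem, near $x_0$ the map $P$ takes values in $\Sigma=L-Q(x_0)$ and $Q$ takes values in $C=\gamma(\R)-P(x_0)$. The map $x\mapsto(P,Q)$ is therefore the local inverse of addition, and
\[
P(\Psi(y,r))=P(y),\qquad Q(\Psi(y,r))=Q(\gamma(r))
\]
near $(x_0,0)$. By analyticity these identities hold on all of $L\times\R$. So $\Pi(\Psi(y,r))$ has kernel $T_yL$ and range $\R\gamma'(r)$, and $\Psi$ is a local diffeomorphism.

Each curve $\Psi(y,\cdot)$ is a whole integral curve of $\tau$. Each surface $\Psi(\cdot,r)$ lies in a leaf, and it is the whole leaf by the same argument started at $\gamma(r)$. The image of $\Psi$ is thus open and is a union of leaves of each of two transverse foliations. It is therefore also closed, and equals $\R^3$. This proves (b), with $n=n(p)$ and $\tau=\tau(q)$ in \eqref{rk1}.

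If $\tau$ is constant the translation field is a jet, and if $n$ is constant it is a layer. In all translation fields the other two eigenvalues of $S$ are $-\frac\alpha2\pm\frac{3\alpha}{2|\tau\cdot n|}$, and $\alpha$ lies between them. Hence an aligned field is a column as soon as $\alpha$ fails to be the intermediate eigenvalue at a single point.

\subsection{Nonzero angle}

Let $\bchi=\chi e_3\neq0$, so that $\omega$ is horizontal. Identify horizontal vectors with complex numbers, and write $\xi=e^{i\vartheta}$ and $\zeta=\alpha+i\chi$. Define on $\R^3$
\[
b=\frac{u_h-\bar\zeta x_h}{2i\chi},\qquad z=x_h-b,\qquad \Phi=u_3+2\bar\zeta x_3 .
\]
Then $x_h=z+b$ and $u_h=\bar\zeta z+\zeta b$.

The equation for $A\xi$ in \eqref{eig} says that $z$ and $u_3$ are constant along vortex lines, as is $x_3$. The equation for $A^T\xi$ says that $\bar\xi\,db$ is a real one-form; its value on $\xi$ is $1$. Because $db$ is closed, this form is closed and its wedge product with $d\vartheta$ vanishes. So locally $db=\xi\,d\sigma$, where $\vartheta$ and $b$ depend on $\sigma$ only, and $\sigma$ is arc length on vortex lines.

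Suppose $u$ is not a column, and work near a point $x_0$ where $\vartheta'(\sigma)\neq0$. Use coordinates $(\ell_1,\ell_2,\sigma)$ in which $\ell$ labels the vortex lines. Since $z$ and $x_3$ depend only on $\ell$, and $b$ only on $\sigma$,
\begin{equation}\label{vol}
dx_1\wedge dx_2\wedge dx_3=\im(d\bar b\wedge dz)\wedge dx_3 .
\end{equation}
The displacement $x\mapsto x+\varepsilon u$ replaces $(z,b,x_3)$ by $((1+\varepsilon\bar\zeta)z,\,(1+\varepsilon\zeta)b,\,x_3+\varepsilon u_3)$. Differentiating \eqref{vol} in $\varepsilon$, we see that $\dv u=0$ is the statement
\[
d\sigma\wedge\im\big(\bar\xi(\sigma)\,dz\wedge d\Phi\big)=0 .
\]
The form $dz\wedge d\Phi$ depends only on $\ell$, while the direction $\xi(\sigma)$ varies. Hence $dz\wedge d\Phi=0$.

This identity, \eqref{vol} and $db\wedge d\bar b=0$ extend to $\R^3$ by analyticity. Since $\im\Phi=-2\chi x_3$, the form $d\Phi$ never vanishes. So $dz=g\,d\Phi$ for an analytic $g:\R^3\to\C$, and \eqref{vol} becomes
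\begin{equation}\label{vol2}
dx_1\wedge dx_2\wedge dx_3=\im(g\,d\bar b)\wedge du_3\wedge dx_3 .
\end{equation}
In particular $db$ has rank one everywhere.

We claim that $g$ is constant; the argument is the one used for the Gauss map of a complete minimal surface \cite{Osserman}. Let $L$ be the component of $\{b=b(x_0)\}$ containing $x_0$. It is a closed surface in $\R^3$, hence complete. By \eqref{vol2}, $\Phi$ is a local complex coordinate on $L$, and $g=dz/d\Phi$ is holomorphic in it. The range of $db$ is the fixed line $\R\xi(x_0)$ along $L$. So \eqref{vol2} also shows that $g|_L$ takes values in one of the two open half-planes bounded by this line. Choose $g_0$ in the other. On $L$ we have $dx_h=dz$, and therefore
\[
|dx|^2\le\Big(|g|^2+\frac1{4\chi^2}\Big)|d\Phi|^2\le C\,|g-g_0|^2|d\Phi|^2=C\,|d(z-g_0\Phi)|^2 .
\]
Thus the Euclidean metric pulled back by $z-g_0\Phi:L\to\C$ is complete. This map is then a covering, and so a biholomorphism. By Liouville's theorem $g$ is constant on $L$. Near $x_0$ it depends only on $\ell$, and $L$ is transverse to the vortex lines. So $g$ is constant near $x_0$, and hence everywhere.

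Rotate the horizontal axes so that $k=1/g>0$. Then $k(x_h-b)=\Phi+\text{const}$. The imaginary part gives $k\im b=s+\text{const}$. As $db$ has rank one, $k\re b=\beta(s)$ for some function $\beta$. The real part now gives $u_3$, and $u_h=\bar\zeta x_h+2i\chi b$ gives the rest of (c). This completes the proof of Theorem \ref{T1}. \qed

\section{Uniform fixed points of the Euler and Navier--Stokes equations}

\begin{theorem}\label{T2}
Let $u$ be a uniform fixed point with $\alpha\neq0$ and $\nu\ge0$.
\begin{enumerate}
\item[(i)] If $\chi\neq0$, then $u$ is a column at every time.
\item[(ii)] If $\chi=0$, and either $\nu=0$ or $\omega$ is thin at each time, then at every time $u$ is a column, a jet or a layer.
\end{enumerate}
\end{theorem}

The times at which $u$ is not a column form an open set, and the proof takes place on an interval in that set.

\subsection{Inclined layers do not persist}

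For (i), suppose that $u$ is an inclined layer on a time interval. The number $g$ of \S2.2 is smooth in $t$, and so is the vector $m(t)=\nabla s$, whose third component is $2\chi$. In the axes adapted to a given instant,
\[
m=(0,k,2\chi),\qquad \omega=-\frac{k^2+4\chi^2}{k}\,(\beta',1,0),\qquad \nabla(u\cdot m)=(\chi k,\alpha k,-4\alpha\chi).
\]
Regard $\omega$ as a function of $(s,t)$. Equation \eqref{vort} reads
\[
\partial_t\omega+(\dot m\cdot x+u\cdot m)\,\partial_s\omega=\alpha\omega+\bchi\times\omega+\nu|m|^2\partial_s^2\omega .
\]
Since $\partial_s\omega\not\equiv0$, the affine function $\dot m\cdot x+u\cdot m$ depends only on $s$. Its gradient is thus a multiple of $m$, and $\dot m_3=0$ shows that the factor is $-2\alpha$. Hence
\[
\dot m=(-\chi k,-3\alpha k,0),\qquad \dot k=-3\alpha k .
\]
Now $m\cdot\omega=-(k^2+4\chi^2)$ is independent of $s$, and its time derivative is $6\alpha k^2$. The vorticity equation gives a second expression,
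\[
\frac{d}{dt}(m\cdot\omega)=\dot m\cdot\omega+m\cdot(\alpha\omega+\bchi\times\omega)=2\alpha(k^2+4\chi^2).
\]
So $k^2=2\chi^2$ throughout the interval, contradicting $\dot k=-3\alpha k\ne0$. This proves (i).

\subsection{Translation fields}

For (ii) we must show that $\tau$ or $n$ is constant in space.

\emph{Thin vorticity.} Let $e$ be normal to the plane in the definition of thinness. Since $\Sigma+C=\R^3$, the function $e\cdot x$ is unbounded on $C$ or on $\Sigma$. In the first case choose $q_j\in C$ with $|e\cdot q_j|\to\infty$ and $\tau(q_j)$ convergent. For each $p\in\Sigma$ we have $\omega(p+q_j)\to0$. By \eqref{rk1}, $n(p)$ is parallel to $\lim\tau(q_j)$, so $n$ is constant. In the second case the same argument shows that $\tau$ is constant.

\emph{Euler flow.} Suppose that at some time neither $\tau$ nor $n$ is constant.

Assume first that the vortex lines are not all straight. By analyticity there is a point where $\omega\cdot\nabla\xi\neq0$ and $\nabla\tau\neq0$. Vortex lines lie in level sets of $Q$, on which $\tau$ is constant, and they are orthogonal to $\tau$. So $\tau$ is parallel to $\xi\times(\omega\cdot\nabla\xi)$. We have $D\xi/Dt=0$, and Ertel's identity gives $D(\omega\cdot\nabla\xi)/Dt=0$. Hence $D\tau/Dt=0$ near the point.

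Each $\nabla\tau_i$ is parallel to $n$, and $A^Tn=-2\alpha n$. Therefore
\[
D(\nabla\tau_i)/Dt=-A^T\nabla\tau_i=2\alpha\nabla\tau_i ,
\]
and so $Dn/Dt=0$. By \eqref{rk1}, $\omega$ is constant along particles. This contradicts $D\omega/Dt=\alpha\omega$.

Assume next that all vortex lines are straight. The vortex line through $p+q$ lies in $\Sigma+q$. So $\tau(q)\times n(p)$, when nonzero, is an asymptotic direction of $\Sigma$ at $p$. On a nonempty open subset of $\Sigma$ the second fundamental form is nonzero, and there are at most two such directions. For $p$ in this set, $\tau(q)\times n(p)$ keeps one direction $\xi(p)$ as $q$ runs over an arc. By analyticity $\xi(p)\perp\tau(q)$ for all $q$. The vectors $\tau(q)$ span at least a plane, so $\xi(p)$ is independent of $p$ up to sign. Then $u$ is a column, a contradiction. This proves (ii). \qed

\subsection{The reduced equations}

For a column $\omega=\Omega e_1(t)$, the part of \eqref{vort} orthogonal to $e_1$ gives $\dot e_1=\bchi\times e_1$. So the axis precesses uniformly about $\bchi$. In coordinates rotating with it, the remaining equation is
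\begin{equation}\label{2d}
\partial_t\Omega+v\cdot\nabla\Omega=\alpha\Omega+\nu\Delta\Omega ,
\end{equation}
which does not contain $\chi$.

For a jet or layer that is not a column, $e_3(t)$ is the normal to the plane spanned by the values of $\omega$. The component of \eqref{vort} along $e_3$ gives $\dot e_3\cdot\omega=0$, so $e_3$ is fixed. The equation is then linear:
\begin{align}
\text{jet:}\quad&\partial_t\omega+(\alpha x_h+c(t))\cdot\nabla_h\omega=\alpha\omega+\nu\Delta_h\omega,\label{jeteq}\\
\text{layer:}\quad&\partial_t\omega+(c(t)-2\alpha x_3)\,\partial_3\omega=\alpha\omega+\nu\partial_3^2\omega .\label{layeq}
\end{align}
Conversely, fields of the forms \eqref{col}--\eqref{lay} that obey these equations solve \eqref{vort}. In each case the vorticity depends on at most two Cartesian coordinates.

\section{Lagrangian fixed points of the Euler equations}

In \cite{GGH} the term \emph{Lagrangian fixed point} requires only that $\alpha$ and $\bchi$ be constant along particles. For aligned Euler flows this gives nothing new. The result is local and does not use analyticity.

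\begin{theorem}\label{T3}
Let $u$ be a smooth Euler solution in an open set of space-time where $\omega\neq0$, $\alpha\neq0$, $\chi=0$ and $D\alpha/Dt=0$. Then $\alpha$ is locally constant.
\end{theorem}

Consider a spatially analytic Euler flow on $\R^3$, with $\omega\not\equiv0$ at each time, which is a Lagrangian fixed point with $\chi=0$ and $\alpha\not\equiv0$. By Theorem \ref{T3}, analyticity in $x$ and continuity in $t$, it is a uniform fixed point. By Theorem \ref{T2} it is a column, a jet or a layer.

\subsection{Relations along a particle}

Suppose $\nabla\alpha\neq0$ on a ball at $t=0$. We shrink the ball as needed and keep $|t|$ small. Let $X(a,t)$ be the flow map and $F=\partial X/\partial a$. Both $\xi$ and $\alpha$ are functions of the label $a$ alone, and derivatives refer to $a$ unless marked otherwise. Cauchy's formula and \eqref{eig} give $F\xi=F^T\xi=e^{\alpha t}\xi$.

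On $\xi^\perp$ write $F=e^{\alpha t}G$, and let $g_1,g_2$ be the rows of $G$ in an orthonormal basis $e_1,e_2$. For plane vectors put $p\times q=p_1q_2-p_2q_1$. Volume is preserved, and Cauchy's two-form $\sum d\dot X_i\wedge dX_i$ is independent of $t$. Thus
\begin{equation}\label{E1}
g_1\times g_2=e^{-3\alpha t},\qquad \dot g_1\times g_1+\dot g_2\times g_2=\pm|\omega(a,0)|\,e^{-2\alpha t}.
\end{equation}

Let $\kappa=\xi\cdot\nabla\xi$ and $\alpha_s=\xi\cdot\nabla\alpha$. Let $B$, with rows $b_1,b_2$, be the restriction of $\nabla\xi$ to $\xi^\perp$. With $\eta=\xi\cdot da$ we have $\xi\cdot dX=e^{\alpha t}\eta$, and hence
\[
\textstyle\sum d\xi_i\wedge dX_i=e^{\alpha t}(d\eta+t\,d\alpha\wedge\eta).
\]
Evaluating on $(\xi,e_j)$ and on $(e_1,e_2)$ gives
\begin{equation}\label{E2}
G^T\kappa=\kappa-t\nabla_\perp\alpha,\qquad b_1\times g_1+b_2\times g_2\ \text{ is independent of }t .
\end{equation}
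Finally, $\dv_x\xi=e^{-\alpha t}\tr(BG^{-1})$. Since $\dv_x\omega=0$, this also equals $-\xi\cdot\nabla_x\log|\omega|=e^{-\alpha t}\Theta$, where $\Theta=\tr B-t\alpha_s$. Therefore
\begin{equation}\label{E3}
b_1\times g_2+g_1\times b_2=e^{-3\alpha t}\,\Theta .
\end{equation}

\subsection{Reduction to a plane}

\emph{Straight vortex lines.} Suppose $\kappa\equiv0$ on a smaller ball. Then $\nabla_\perp\alpha=0$ by \eqref{E2}, and the lines stay straight. Taking the divergence of $\xi\cdot\nabla_x\xi=0$ gives $\xi\cdot\nabla_x\dv_x\xi+\tr(\nabla_x\xi)^2=0$. On $\xi^\perp$ the matrix $\nabla_x\xi$ has trace $e^{-\alpha t}\Theta$ and determinant $e^{\alpha t}\det B$. So
\[
\xi\cdot\nabla\Theta-t\alpha_s\Theta+\Theta^2=2e^{3\alpha t}\det B .
\]
The left side is a polynomial in $t$ whose $t^2$ coefficient is $2\alpha_s^2$. Hence $\det B=0$ and $\alpha_s=0$, so $\nabla\alpha=0$, a contradiction.

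\emph{Curved vortex lines.} We may now assume $\kappa\neq0$ and take $e_1=\kappa/|\kappa|$. By \eqref{E2}, $g_1=e_1-td$ with $d=\nabla_\perp\alpha/|\kappa|$.

Fix $a$, and let $\mathbb F$ be the field of rational functions of $t$ and $e^{-3\alpha t}$. It is closed under $d/dt$ and does not contain $e^{-2\alpha t}$. By \eqref{E1}--\eqref{E3}, the products $g_1\times g_2$, $b_1\times g_2$ and $b_2\times g_2$ lie in $\mathbb F$. If some $b_i\times g_1$ were not identically zero in $t$, Cramer's rule would put the components of $g_2$ in $\mathbb F$. That contradicts the second relation in \eqref{E1}. So both $b_i$ are parallel to $g_1(t)$ for all $t$.

If $B\neq0$, this forces $b_i=\beta_ie_1$ and $d_2=0$. Then $G_{22}=e^{-3\alpha t}/(1-td_1)$. By \eqref{E2}, $\beta_2G_{22}$ is constant, so $\beta_2=0$ and $\beta_1\neq0$. Now \eqref{E3} reads $\beta_1=(\beta_1-t\alpha_s)(1-td_1)$. This gives $\alpha_s=d_1=0$, again contradicting $\nabla\alpha\neq0$.

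Hence $B=0$ throughout the ball. By \eqref{E3}, $\alpha_s=0$, so $\nabla_\perp\alpha\neq0$. The surfaces orthogonal to $\xi$ are pieces of planes $\xi(p)\cdot a=h(p)$, where we may take $|\xi'(p)|=1$. Differentiation gives $\nabla p=\xi/r$ with $r=h'-\xi'\cdot a$, and we orient $p$ so that $r>0$. Then $e_1=\xi'$ and $|\kappa|=1/r$.

Fix one plane. On it $r$ and $z=e_2\cdot a$ are Cartesian coordinates, and $\xi\cdot dX=0$. By \eqref{E2}, $-e_1\cdot dX=dR$, where $R=re^{\alpha t}$. With $Z=e_2\cdot X$, the two conservation laws become
\begin{equation}\label{E4}
dR\wedge dZ=e^{-\alpha t}dr\wedge dz,\qquad d\dot R\wedge dR+d\dot Z\wedge dZ\ \text{ is independent of }t .
\end{equation}

\subsection{The planar problem}

Suppose first that $\alpha=\alpha(r)$, with $\alpha'\neq0$. Then $Z_z=j(r,t):=e^{-2\alpha t}/(1+tr\alpha')$, and $\dot Z_rZ_z-\dot Z_zZ_r$ is independent of $t$. So is its $z$-derivative, which equals
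\[
j^2(\log j)_{rt}=-\frac{e^{-4\alpha t}}{(1+tr\alpha')^2}\Big(2\alpha'+\frac{(r\alpha')'}{(1+tr\alpha')^2}\Big).
\]
The bracket must therefore vanish for all $t$. This is impossible when $\alpha'\neq0$.

Otherwise $\alpha_z\neq0$ somewhere, and we use $\alpha$ and $\rho=\log r$ as coordinates. Put
\[
J=\partial z/\partial\alpha\neq0,\qquad \mathcal D=\partial_\alpha-t\partial_\rho,\qquad Y=e^{2\alpha t}Z_\rho .
\]
The first relation in \eqref{E4} is $\mathcal DZ=Je^{-2\alpha t}$. Its $\rho$-derivative is
\begin{equation}\label{E5}
\mathcal DY=2tY+J_\rho .
\end{equation}
The second says that $R^2+\dot Z_\alpha Z_\rho-\dot Z_\rho Z_\alpha=c(\alpha,\rho)$. Eliminating $Z_\alpha$, we obtain
\[
J\dot Y=Y^2+\mathcal V,\qquad \mathcal V=e^{2\rho+6\alpha t}-c\,e^{4\alpha t}.
\]
Hence $Y=-J\dot\psi/\psi$, where $J^2\ddot\psi+\mathcal V\psi=0$ and $\psi=1$ at $t=0$. The function $\psi$ is entire in $t$ and smooth in $(\alpha,\rho)$. So $Y$ continues meromorphically in $t$, and \eqref{E5} continues to hold.

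As $\alpha t\to+\infty$ we have $\mathcal V\to+\infty$. By Sturm comparison $\psi$ has a real zero $t=T(\alpha,\rho)$. It is simple, so $T$ is locally smooth, and $\ddot\psi=0$ there. With $\delta=t-T$ it follows that
\[
Y=-J/\delta+\delta Y_1,\qquad Y_1\text{ smooth}.
\]
Substitute this in \eqref{E5}. The coefficient of $\delta^{-2}$ gives $T_\alpha=TT_\rho$, so that $\mathcal D\delta=\delta T_\rho$. The coefficient of $\delta^0$ is then $J_\rho$ on the left and $J_\rho-2J$ on the right. So $J=0$, a contradiction. Thus $\nabla\alpha=0$, and with $D\alpha/Dt=0$ this proves Theorem \ref{T3}. \qed

\section{Burgers vortex and shear layer solutions}

In this section $\nu>0$ and $\alpha>0$. Let $y=(x_2,x_3)$, and put
\[
K(y)=\frac{y^\perp}{2\pi|y|^2},\qquad \mathcal G(y)=\frac{\alpha}{4\pi\nu}\,e^{-\alpha|y|^2/4\nu}.
\]

\subsection{Every angle occurs}

Equation \eqref{2d} has the steady solution $\Omega=\Gamma\mathcal G$, $v=-\frac\alpha2y+K*\Omega$. It also has Burgers' shear layer as a steady solution. Inserted in \eqref{col}, with axes rotating about $\bchi$, they give an exact tube and an exact sheet for every $\bchi$.

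For these flows $\nabla\xi=0$, so \eqref{ggh} gives $\lambda=\alpha^2-\chi^2$ and $\bmu=2\alpha\bchi$. Thus every fixed point \eqref{fp} is realized by a solution for which $\lambda$ and $\bmu$ really are constant. The angle $\phi$ takes every value in $[0,\pi/2)$, and $\lambda<0$ when $\phi>\pi/4$, although the vortex lines remain straight and parallel. The equations of motion alone therefore do not restrict the angle of a Burgers vortex.

\subsection{Uniqueness among tubes}

\begin{corollary}\label{C4}
Let $u$ be a uniform fixed point on $\R^3\times[0,\infty)$, with $\nu,\alpha>0$ and $\omega$ bounded. Suppose that at each time $\omega\to0$ as the distance from some line tends to infinity. Then $u$ is a column at all times.

If in addition $\Omega\in C([0,\infty);L^1)$ and $v=-\frac\alpha2y+K*\Omega$, then $\Omega\to\Gamma\mathcal G$ in $L^1$, where $\Gamma=\int\Omega$. If also $\Omega$ is independent of $t$, then $u$ is the Burgers vortex of \S5.1.
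\end{corollary}

\begin{proof}
Suppose $u$ is not a column at time $t_0$. The vorticity of a layer is constant on planes and cannot decay away from a line. By Theorem \ref{T2}, $u$ is a jet for as long as it is not a column. Equation \eqref{jeteq} then gives
\[
\omega=e^{\alpha t}\,h\Big(e^{-\alpha t}x_h-\int_{t_0}^te^{-\alpha s}c(s)\,ds,\ \sigma(t)\Big),\qquad \sigma(t)=\frac{\nu}{2\alpha}(1-e^{-2\alpha t}),
\]
where $h$ is a bounded solution of the heat equation.

The heat flow is injective on bounded functions. If $u$ became a column later, one horizontal component of $h$ would vanish at that time, and hence already at $t_0$. This is excluded, so the formula holds for all $t\ge t_0$. Moreover
\[
\sup|h(\cdot,\sigma(t))|\ge\sup|h(\cdot,\nu/2\alpha)|>0 .
\]
So $\omega$ grows like $e^{\alpha t}$, a contradiction.

Lundgren's transformation turns \eqref{2d} into the planar vorticity equation. The last two assertions then follow from \cite[Theorem 1.2]{GW}, by which every solution with integrable vorticity converges in $L^1$ to the Oseen vortex of the same circulation.
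\end{proof}

\subsection{Twisted sheets}

For sheets, uniqueness fails. For any $a\in\C^2$, integration by parts shows that
\[
\omega_h(x_3)=\re\Big(a\int_0^\infty k^{-1/2}\,e^{-\nu k^2/4\alpha+ikx_3}\,dk\Big)
\]
is a steady solution of \eqref{layeq} with $c=0$. It is bounded, thin and exactly aligned. If $\re a$ and $\im a$ are linearly independent, the direction of $\omega$ turns across the sheet, so the flow is not a column.

\section{Attraction and the formation of thin structures}

In this section $\alpha$ and $\bchi$ denote the variable fields again, and $(\alpha_0,\bchi_0)$ is a fixed pair of values.

\subsection{Attraction without closure}

Let $\alpha_0,\nu>0$, and let $\mathcal G$ be formed with $\alpha_0$. In axes rotating with angular velocity $\bchi_0=\chi_0e_3$, consider
\begin{equation}\label{class}
u=\big(\alpha_0x_1+\chi_0x_2+W(y,t),\ \chi_0x_1+v_2,\ v_3\big),\qquad v=-\tfrac{\alpha_0}2y+U,\quad U=K*\Omega .
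\end{equation}
Now $\omega=(\Omega,\partial_3W,-\partial_2W)$. The vortex lines are in general curved, and $\alpha$ and $\bchi$ are not uniform. In the rotating frame, \eqref{vort} reads
\[
\partial_t\omega+(u-\bchi_0\times x)\cdot\nabla\omega+\bchi_0\times\omega=\omega\cdot\nabla u+\nu\Delta\omega .
\]
Substitution shows that it holds when
\begin{equation}\label{sys}
\partial_tW+v\cdot\nabla W=-\alpha_0W+\nu\Delta W,\qquad
\partial_t\Omega+v\cdot\nabla\Omega=\alpha_0\Omega+\nu\Delta\Omega+2\chi_0\partial_3W .
\end{equation}
For $\chi_0=0$ this is the decoupled system of \cite{GFD}, and the convergence of $\Omega$ below is the result of \cite{GW}. For $\chi_0\neq0$ the axial velocity feeds back on $\Omega$.

\begin{theorem}\label{T5}
Let $\alpha_0,\nu>0$ and $\chi_0\ge0$. For smooth compactly supported data $(W,\Omega)$ of any size with $\Gamma=\int\Omega\neq0$, the solution of \eqref{sys} is global. As $t\to\infty$, $\Omega\to\Gamma\mathcal G$ in $L^1$ and locally uniformly. Moreover
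\[
|\alpha-\alpha_0|+|\bchi-\bchi_0|=O(e^{-2\alpha_0t}),
\]
uniformly in $x_1$ and for $y$ in bounded sets.
\end{theorem}

\begin{proof}
Rescale so that $\alpha_0=\nu=1$. Put $\theta=e^{2t}W$ and $\mathcal L=\Delta+\frac12y\cdot\nabla+1$. Then
\begin{equation}\label{sys2}
\partial_t\theta+U\cdot\nabla\theta=\mathcal L\theta,\qquad
\partial_t\Omega+U\cdot\nabla\Omega=\mathcal L\Omega+2\chi_0e^{-2t}\partial_3\theta .
\end{equation}
Let $\mathcal H=L^2(\varrho\,dy)$ with $\varrho=(1+|y|^2)^2$. The coupling term is linear. So the contraction argument for the planar vorticity equation \cite{GW} gives a local solution in $\mathcal H$, which is smooth and rapidly decreasing. The Appendix shows that $\theta$ and $\Omega$ are bounded in $\mathcal H$, and $U$ in $L^4$, uniformly in time. Hence the solution is global.

A drift in $L^\infty_tL^4_y$ is subcritical in two dimensions. Interior parabolic estimates for $\theta$ and $\Omega$, alternated with elliptic estimates for $U$, therefore bound all their $y$-derivatives on bounded sets, uniformly for $t\ge1$.

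Let $t_j\to\infty$. Along a subsequence, $\Omega(\cdot,t+t_j)$ converges locally with all $y$-derivatives, and in $L^1$ by the weighted bound. The limit $\Omega_\infty$ solves the second equation of \eqref{sys2}, without its last term, for all $t\in\R$. It is bounded in $\mathcal H$ and has integral $\Gamma$. Thus $s^{-1}\Omega_\infty(y/\sqrt s,\log s)$ solves the planar vorticity equation in $C((0,\infty);L^1\cap L^\infty)$, is bounded in $L^1$, and converges weakly to $\Gamma\delta_0$ as $s\to0$. By \cite[Proposition 1.3]{GW} the only such solution is the Oseen vortex. So $\Omega_\infty=\Gamma\mathcal G$, which proves the convergence.

On a bounded set of $y$ and for large $t$, $|\Omega|$ is bounded below, $S$ is bounded, and $\nabla W=O(e^{-2t})$. Hence $\xi=\pm e_1+O(e^{-2t})$ and $Se_1=(1,\chi_0,0)+O(e^{-2t})$. The estimate for $(\alpha,\bchi)$ follows.
\end{proof}

\subsection{Flows of finite energy}

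The flows considered so far have infinite energy. The next result shows that Theorem \ref{T1} also constrains ordinary flows. Closeness to a fixed point is needed only at one instant, on one ball.

\begin{proposition}\label{P6}
Fix $\nu,T,M,R,\varepsilon>0$, $\alpha_0\neq0$ and $\bchi_0$. There is $\delta>0$ with the following property. Let $u\in C([-T,0];H^3(\R^3))$ solve the Navier--Stokes equations with $|\nabla u|\le M$. Suppose that at $t=0$
\[
\int_{|x|<1}|\omega|\ge\varepsilon,\qquad \int_{|x|<1}|\omega|\,\big(|\alpha-\alpha_0|+|\bchi-\bchi_0|\big)\le\delta .
\]
Then $u(\cdot,0)$ lies within $\varepsilon$, in $C^1(\{|x|\le R\})$, of a field of Theorem \ref{T1} with values $(\alpha_0,\bchi_0)$.
\end{proposition}

\begin{proof}
We use the following result of Bradshaw, Farhat and Gruji\'c \cite[\S2]{BFG}. If the initial vorticity $\omega_0$ is in $L^2\cap L^\infty$, then for $0<t\le c/\|\omega_0\|_\infty$ the vorticity is holomorphic in $|\im x|<c\sqrt{\nu t}$ and is bounded there by $2\|\omega_0\|_\infty$.

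Take counterexamples $u^j$ with $\delta_j\to0$, and subtract the constants $u^j(0,0)$. The fields $\omega^j(\cdot,0)$ are uniformly bounded in a fixed complex strip. By Montel's theorem and $\Delta u=-\operatorname{curl}\omega$, a subsequence of $u^j(\cdot,0)$ converges in $C^1_{\rm loc}$ to an analytic divergence-free field. The limit has $\omega\not\equiv0$ and satisfies \eqref{unif} on the unit ball, hence everywhere. So it is a field of Theorem \ref{T1}. That class is unchanged by adding constants, which gives a contradiction.
\end{proof}

\section{Conclusion}

The fixed point condition of \cite{GGH} is very rigid. In the cases covered by Theorems \ref{T2} and \ref{T3} it forces the vorticity to depend on at most two coordinates, and at nonzero angle it forces straight parallel vortex lines. The larger class anticipated in \cite{GGH} consists of columns, jets and layers. The predicted rate of attraction holds for the flows \eqref{class} without closure, and it holds at every angle. A preference for small angles in turbulence must therefore come from the surrounding flow. The following questions are not settled here.
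\begin{enumerate}
\item Can the thinness hypothesis be removed from Theorem \ref{T2}(ii) when $\nu>0$? The only case left is a translation field in which both $\Sigma$ and $C$ are curved.
\item Does Theorem \ref{T3} extend to $\chi\neq0$, or to $\nu>0$?
\item Are the precessing Burgers vortices stable under perturbations that vary along the axis, as they are for $\chi=0$ by \cite{GM}?
\end{enumerate}

\appendix
\section{Uniform bounds for the system \eqref{sys2}}

Constants below depend on the data and on $\chi_0$, but not on $t$. Write $\theta=\theta_1-\theta_2$, where the $\theta_j$ solve the first equation of \eqref{sys2} with positive data; take $\theta_2(0)$ to be a large multiple of $\mathcal G$. The masses $M_j=\int\theta_j$ are conserved. Put $\mathcal N(t)=1+\sup_{s\le t}\|\Omega(s)\|_1$.

\emph{Bounds in $L^2$.} We have
\[
\tfrac{d}{dt}\|\theta_j\|_2^2=-2\|\nabla\theta_j\|_2^2+\|\theta_j\|_2^2 .
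\]
Nash's inequality $\|f\|_2^2\le C\|f\|_1\|\nabla f\|_2$ then gives $\|\theta_j\|_2\le C$. Similarly
\[
\tfrac d{dt}\|\Omega\|_2^2\le-\|\nabla\Omega\|_2^2+\|\Omega\|_2^2+C ,
\]
which gives $\|\Omega\|_2\le C\mathcal N$. By the Hardy--Littlewood--Sobolev inequality, $\|U\|_4\le C\|\Omega\|_{4/3}\le C\mathcal N$.

\emph{The bound in $L^1$.} The moment $m_j=\int|y|^2\theta_j$ satisfies
\[
\dot m_j=4M_j-m_j+2\int\theta_j\,U\cdot y\le4M_j-\tfrac12m_j+2\|\theta_j\|_2\|U\|_4^2 .
\]
So $m_j\le C\mathcal N^2$. The entropy $E_j=\int\theta_j\log\theta_j$ obeys
\[
\dot E_j=M_j-\int\frac{|\nabla\theta_j|^2}{\theta_j}.
\]
From $-|y|\theta_j-e^{-|y|}\le\theta_j\log\theta_j\le\theta_j^2$ we get $-C\mathcal N\le E_j\le C$. The Cauchy--Schwarz inequality now yields
\[
\int_n^{n+1}\|\nabla\theta_j\|_1\,dt\le\Big(M_j\int_n^{n+1}\!\!\int\frac{|\nabla\theta_j|^2}{\theta_j}\Big)^{1/2}\le C\,\mathcal N(n+1)^{1/2}.
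\]
Since $\frac d{dt}\|\Omega\|_1\le2\chi_0e^{-2t}\|\nabla\theta\|_1$, it follows that
\[
\mathcal N(n+1)-\mathcal N(n)\le Ce^{-2n}\mathcal N(n+1)^{1/2}.
\]
So $\mathcal N^{1/2}$ increases by at most $Ce^{-2n}$ on $[n,n+1]$. The same estimate holds on any part of such an interval on which the solution exists. Hence $\mathcal N$ is bounded, and so are $\|\Omega\|_2$ and $\|U\|_4$.

\emph{Weighted bounds.} If $\partial_tf+U\cdot\nabla f=\mathcal Lf+\partial_3g$, then
\[
\frac d{dt}\int\varrho f^2=-2\int\varrho|\nabla f|^2+\int\big(\Delta\varrho-\tfrac12y\cdot\nabla\varrho+\varrho+U\cdot\nabla\varrho\big)f^2-2\int g\,\partial_3(\varrho f).
\]
Here $\Delta\varrho-\frac12y\cdot\nabla\varrho+\varrho\le-\varrho+18\varrho^{1/2}$. Also
\[
\Big|\int U\cdot\nabla\varrho\,f^2\Big|\le4\|U\|_4\,\|\varrho^{1/2}f\|_4\,\|\varrho^{1/4}f\|_2 .
\]
Use the embedding $H^1\subset L^4$, Young's inequality and $\varrho^{1/2}\le\epsilon\varrho+C_\epsilon$. This gives
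\[
\frac d{dt}\int\varrho f^2\le-\frac12\int\varrho f^2+C\int f^2+C\int\varrho g^2 .
\]
Apply this first with $(f,g)=(\theta,0)$, and then with $(f,g)=(\Omega,2\chi_0e^{-2t}\theta)$. It follows that both $\theta$ and $\Omega$ are bounded in $\mathcal H$. \qed

\end{document}
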